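\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\dd}{\partial}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Hb}{{\mathbf H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Yb}{\overline{\mathcal Y}}
\newcommand{\pb}{\bar p}
\newcommand{\wb}{\bar w}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\ord}{{\rm ord}}
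\newcommand{\bl}{\bigl}
\newcommand{\br}{\bigr}
\newcommand{\ssb}{{\scriptscriptstyle\bullet}}

\begin{document}
\title[Rigidity of families with a singular fiber]
{Rigidity of families of projective manifolds\\ with a singular fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the Shafarevich finiteness statement for families of
canonically polarized manifolds of any dimension over a curve, provided
that one degenerate fiber has only nodes, or more generally simple
singularities, and the total space is smooth along it.
The statement is false for arbitrary isolated singularities.
It follows from a theorem on any singular fiber of a family of minimal
models: the deformations of the family with fixed discriminant inject
into the Koszul cohomology of that one fiber.
In the isolated singularity case their dimension is bounded by the
modality, and also by the number of Jordan blocks of the maximal size
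for the multiplication by $f$ on the Milnor algebras.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bs\nin
Let $C$ be a smooth projective complex curve, and $S\subset C$ a finite
subset containing a point $0$. Let $f:Y\to C$ be a projective morphism
from a smooth variety, with connected fibers of dimension $n\ge 1$,
which is smooth over $C\setminus S$. Near the fiber over $0$ we view $f$
as a function by choosing a local coordinate, and $(\dd f)$ denotes its
Jacobian ideal. Much is known about the local invariants of such a
degeneration. For instance, Dimca and Saito [DS] determined the number
of Jordan blocks of the maximal size for its monodromy. Here we study
how far the singularities of this one fiber control the whole family.
\sk
By Parshin [Pa] and Arakelov [Ar], there are only finitely many
non-isotrivial smooth families of curves of a given genus $\ge 2$ over
$C\setminus S$, as conjectured by Shafarevich. The proof has two parts,
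boundedness and rigidity. Boundedness was extended to canonically
polarized manifolds of any dimension by Kov\'acs and Lieblich [KL].
Rigidity fails for $n\ge 2$, since one may multiply a family by a
variety having moduli. This leads to the following.
\ms\nin
{\bf Question~1.} Which singular fibers force $f$ to be rigid, when
$C$ and $S$ are fixed?
\ms
Viehweg and Zuo showed that $f$ is rigid if the $n$-th iterate of its
Kodaira-Spencer map is nonzero, see [VZ2] and the references there.
This applies if the monodromy on $H^n$ has a Jordan block of size $n+1$.
For the most common degeneration, the one with nodes, rigidity was
proved for Calabi-Yau fibers, see Zhang [Zh] and Sun, Yu and Zuo [SYZ],
and also [LTYZ]. These arguments go through the rigidity of variations
of Hodge structure (compare [Pe]) and the local Torelli theorem, which
fails for canonically polarized manifolds in general.
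Our first result is as follows.
\ms\nin
{\bf Theorem~1.} {\it Fix $C$, $S$ and a polynomial $h$. Up to
isomorphism, there are only finitely many smooth projective families
$V\to C\setminus S$ of canonically polarized manifolds with Hilbert
polynomial $h$ having the following property: $V$ extends over some point
$0\in S$ to a projective family with smooth total space, whose fiber over
$0$ has ample canonical sheaf, is singular, and has only simple (i.e.\
ADE) singularities.}
\ms
Nothing is assumed about the other points of $S$. In particular, a
Lefschetz fibration with relatively ample canonical sheaf, a given
Hilbert polynomial and at least one critical point is determined up to
finitely many choices by its critical values. Theorem~1 becomes false if
arbitrary isolated singularities are allowed, see Example~(5.1).
Finiteness theorems of another kind, in which several smooth fibers are
prescribed, can be found in [JSZ].
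\sk
Theorem~1 comes from a statement about any singular fiber, in any
nonnegative Kodaira dimension. Let $B$ be a smooth connected
quasi-projective variety, and
$$F=(p,f):\Y\to B\times C$$
a surjective projective morphism with connected fibers, where $\Y$ is
smooth of dimension $\dim B+n+1$. Set $Y_b:=p^{-1}(b)$,
$f_b:=f|_{Y_b}$, and $X_b:=f_b^{-1}(0)$. We make three assumptions.
\sk\nin
(H1) $F$ is smooth over $B\times(C\setminus S)$.
\sk\nin
(H2) $\om_{\Y}$ is $F$-semiample over a Zariski-open neighborhood of
$B\times\{0\}$.
\sk\nin
(H3) For very general $b$, there are only countably many $b'$ such that
the geometric generic fibers of $f_b$ and $f_{b'}$ are birational over
$\overline{\C(C)}$.
\sk\nin
So $B$ parametrizes, in an effective way, deformations which keep the
discriminant fixed. For general $b$ and a small neighborhood $U$ of
$X_b$ in $Y_b$, set
$$A_b:=\Hb^{n+1}\bl(U,(\Om_U^{\ssb}\otimes\om_U^{-1},df_b\wedge)\br).$$
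There is a Kodaira-Spencer map $\rho_b:T_bB\to A_b$, see (1.2).
If $X_b$ has isolated singularities, then $A_b$ is the direct sum of the
Milnor algebras $\OO_{Y_b,x}/(\dd f_b)$, and $\rho_b(\xi)$ is the class
of the derivative $\xi f$ up to a sign.
\ms\nin
{\bf Theorem~2.} {\it Assume {\rm (H1--3)}. Let $b\in B$ be a general
point, and $k\ge 0$ an integer such that $f_b^k\notin(\dd f_b)$ at some
point of $X_b$. Then the map
$$T_bB\ni\xi\longmapsto f_b^k\,\rho_b(\xi)\in A_b$$
is injective. In particular, $\rho_b$ is injective whenever $X_b$ is
singular.}
\ms
Thus a nontrivial deformation of the family deforms the singularities of
every singular fiber satisfying (H2). In the isolated singularity case
we get two bounds.
\ms\nin
{\bf Theorem~3.} {\it Assume {\rm (H1--3)}, and that $X_b$ has a finite
nonempty set of singular points for general $b$. Let $\nu$ be the number
of Jordan blocks of the maximal size for the multiplication by $f_b$ on
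$A_b$, and $r$ the number of singular points whose Milnor algebra
contains such a block. Then
$$\dim B\le\nu-r,\q\q\dim B\le\sum_{x\in{\rm Sing}\,X_b}
{\rm mod}\,(f_b,x),$$
where {\rm mod} is the modality. In particular, $B$ is a point if all
these singularities are simple.}
\ms
The second bound is attained in Example~(5.1). The multiplication by $f$
is closely tied to the Milnor monodromy. By Scherk [Sc], if the monodromy
of an isolated singularity has a Jordan block of size $k+1$, then
$f^k\notin(\dd f)$, see also [Va]. For the largest possible value $k=n$,
a single point is enough, whatever the other singularities of the fiber
may be.
\ms\nin
{\bf Theorem~4.} {\it Assume {\rm (H1--3)}. If $f_b^n\notin(\dd f_b)$ at
some point of $X_b$ for general $b$, then $B$ is a point. Moreover,
Theorem~$1$ remains true if the condition on simple singularities is
replaced by the condition that $f^n\notin(\dd f)$ at some point of the
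fiber.}
\ms
This covers the isolated singularities having a Jordan block of size
$n+1$, which are studied in [DS]. For these, rigidity can also be deduced
from the criterion of Viehweg and Zuo. The condition in Theorem~4 is
weaker, and may hold even when the monodromy has finite order.
\sk
The proof of Theorem~2 uses the cyclic coverings of Viehweg and Zuo [VZ1]
and the negativity of kernels of Higgs fields [Gr], [Zu]. The idea of
combining these coverings with the Koszul complex of a holomorphic
one-form is due to Popa and Schnell [PS]. We apply it to the family of
total spaces $Y_b$ and to a one-form coming from $C$. The new point is
that the Koszul cohomology splits according to the critical values, and
that this splitting survives at the boundary of $B$ because the critical
values do not move. The covering acquires further critical values which
do move, so the splitting has to be made before passing to it.
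\sk
We do not get a complete answer to Question~1. The total space is assumed
smooth along the chosen fiber, and Theorems~1 and 3 involve all the
singular points of that fiber. We do not know whether one node suffices
if the same fiber also has singularities of positive modality.
\sk
Section~1 deals with Koszul complexes of one-forms, and Section~2 with
their Hodge theory. Theorem~2 is proved in Section~3, and the other
theorems in Section~4. Section~5 contains examples.

\bs\bs
\centerline{\bf 1. Koszul complexes of one-forms}
\bs\nin
In this section we define the map $\rho_b$, extend the splitting by
critical values over a degeneration, and prove a nilpotency statement.
\ms\nin
{\bf 1.1.~The Higgs field.}
Let $p:\Y\to B$ be a smooth morphism of relative dimension $n+1$. For a
one-form $\al$ and a line bundle $L$ on $\Y$, set
$$K(\al,L):=(\Om_{\Y/B}^{\ssb}\otimes L,\,\al\wedge).$$
The differential is $\OO_{\Y}$-linear, and the complex is exact outside
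the zero locus $Z(\al)$ of $\al$ in $\Om^1_{\Y/B}$. Dividing
$(\Om_{\Y}^{\ssb}\otimes L,\al\wedge)$ by the ideal generated by
$p^*\Om_B^2$, we get a complex $K'$ and an exact sequence
$$0\to p^*\Om^1_B\otimes K(\al,L)[-1]\to K'\to K(\al,L)\to 0.
\leqno(1.1.1)$$
For $\xi\in T_bB$, the connecting morphism gives an endomorphism
$\theta_{\xi}$ of $K(\al,L)|_{Y_b}$ in the derived category of
$\OO_{Y_b}$-modules. Let $\pi:\W\to\Y$ be a morphism of smooth
$B$-schemes, and $\pi^*L\to L'$ a morphism of line bundles. The pull-back
of forms is then a morphism
$$K(\al,L)\to\pi_*K(\pi^*\al,L').
\leqno(1.1.2)$$
It lifts to (1.1.1), so the induced map on hypercohomology commutes with
$\theta_{\xi}$.
\ms\nin
{\bf 1.2.~Splitting by critical values.}
Let $F=(p,f)$ be as in the introduction, and shrink $B$ so that $p$ is
smooth. Let $\al_C$ be a holomorphic one-form on $C$ which does not
vanish at $0$ (see (3.1) for its existence). Set $\al:=f^*\al_C$ and
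$K:=K(\al,\om_{\Y/B}^{-1})$.
\sk
By (H1), the set $f(Z(\al))$ is finite. So the coherent sheaves
$R^jF_*K$ are supported on finitely many of the disjoint sections
$B\times\{c\}$, and
$$R^{n+1}p_*K=\textstyle\bigoplus_{c\in C}\,(R^{n+1}p_*K)_c.
\leqno(1.2.1)$$
The summand indexed by $c$ is a module over $\OO_{C,c}$, killed by a
power of the maximal ideal. The top term of $K$ is $\OO_{\Y}$, so the
constant $1$ defines a section of $R^{n+1}p_*K$. Let $e$ be its component
for $c=0$.
\sk
Take the local coordinate $z$ at $0$ with $dz=\al_C$, and use it to view
$f$ as a function. The summand for $c=0$ on the fiber $Y_b$ is then
$A_b$, and $e(b)$ is the class of $1$ on $U$. Define
$$\rho_b(\xi):=\theta_{\xi}\,e(b)\in A_b.$$
This depends only on a neighborhood of $X_b$ in $\Y$. If $dz$ is replaced
by $u\,dz$ for a unit $u$, the two complexes are identified by
multiplying their terms by powers of $u$, and $\rho_b$ is multiplied by a
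unit of $\OO_{C,0}$. So the statements in the introduction do not depend
on the coordinate.
\sk
At an isolated critical point, take coordinates $(y_0,\dots,y_n)$ along
the fibers of $p$ and $(b_j)$ on $B$. With
$dy:=dy_0\wedge\dots\wedge dy_n$ we have
$df\wedge dy=\sum_j(\dd f/\dd b_j)\,db_j\wedge dy$. Hence
$\rho_b(\xi)=\pm[\xi f]$ in the Milnor algebra.
\ms
Recall that a projective family $p:\Y\to\Ga$ over a smooth curve is
{\it semistable} at $o\in\Ga$ if $\Y$ is smooth and $p^{-1}(o)$ is a
reduced divisor with simple normal crossings. We always work near $o$,
and write $\Om^{\ssb}_{\Y/\Ga}(\log)$ for the relative forms with
logarithmic poles along $p^{-1}(o)$. Its top term is $\om_{\Y/\Ga}$.
Using these forms we define $K_{\log}(\al,L)$ as in (1.1).
\ms\nin
{\bf 1.3.~Lemma.} {\it Let $p:\Y\to\Ga$ be semistable at $o$, of relative
dimension $n+1$, and let $f:\Y\to C$ be a morphism. Assume that the zero
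locus of $\al=f^*\al_C$ in $\Om^1_{\Y/\Ga}$ over $\Ga\setminus\{o\}$ has
finite image in $C$. Then $f^ke$ extends to a section of
$R^{n+1}p_*K_{\log}(\al,\om_{\Y/\Ga}^{-1})$ for any $k\ge 0$.}
\ms\nin
{\it Proof.} Let $y\in p^{-1}(o)$ be a zero of $\al$ in
$\Om^1_{\Y/\Ga}(\log)$. Take coordinates at $y$ with
$p=y_0\cdots y_l$, and write $\al=\sum a_i\,dy_i$. The forms $dy_i/y_i$
for $1\le i\le l$ and $dy_j$ for $j>l$ are a basis of
$\Om^1_{\Y/\Ga}(\log)$. So $a_j(y)=0$ for $j>l$. This means that the
restriction of $\al$ to the stratum $\{y_0=\dots=y_l=0\}$ vanishes at
$y$. Then $f(y)$ is a zero of $\al_C$, or a critical value of the
restriction of $f$ to this stratum. There are finitely many strata, and
each has finitely many critical values.
\sk
Thus the whole logarithmic zero locus of $\al$ has finite image in $C$.
So (1.2.1) holds for $K_{\log}$ near $o$, together with the action of
$\OO_{C,0}$. The top term of $K_{\log}(\al,\om_{\Y/\Ga}^{-1})$ is
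$\OO_{\Y}$, and the component of $1$ for $c=0$ extends $e$.
The assertion follows.
\ms\nin
{\bf 1.4.~Proposition.} {\it For general $b\in B$, we have
$f_b^n\rho_b(\xi)=0$ for any $\xi\in T_bB$.}
\ms\nin
{\it Proof.} Take an embedded resolution of $f^{-1}(0)\subset\Y$ which is
an isomorphism outside $f^{-1}(0)$. After shrinking $B$, the reduced total
transform is a relative normal crossing divisor over $B$.
Let $\mu:\Ut\to U$ be the induced resolution of $U\subset Y_b$, and $E$
the reduced total transform of $X_b$. Set $L:=\mu^*\om_U^{-1}$.
The map
$$\mu^*:A_b\to\Hb^{n+1}\bl(\Ut,(\Om^{\ssb}_{\Ut}\otimes L,df\wedge)\br)$$
commutes with $f$ and $\theta_{\xi}$. It is injective, since the
push-forward of currents commutes with $\bar\dd$ and $df\wedge$, and gives
a left inverse.
\sk
Consider the subcomplex
$M:=(\Om^{\ssb}_{\Ut}(\log E)(-E)\otimes L,df\wedge)$.
It has the same top term, so $\mu^*e(b)$ comes from $\Hb^{n+1}(\Ut,M)$.
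The logarithmic version of (1.1.1) defines $\theta_{\xi}$ on $M$,
compatibly with the inclusion. It is thus enough to show that
$f^n\theta_{\xi}=0$ on $M$.
\sk
The complex $M$ is exact outside $E$. Near $E$ we have $df=f\eta$, where
$\eta=df/f$ is a nowhere vanishing logarithmic form. So in each degree the
kernel of $df\wedge$ is the image of $\eta\wedge$, and the image of
$df\wedge$ is $f$ times this. Hence the cohomology sheaves $\HH^jM$ are
killed by $f$, and vanish unless $1\le j\le n+1$.
Locally along $E$, there are coordinates on the total space of the
resolution in which $f$ is a monomial independent of $b$. The logarithmic
version of (1.1.1) then splits, so $\theta_{\xi}$ also induces zero on the
$\HH^jM$.
\sk
A morphism inducing zero on the cohomology sheaves maps $\tau_{\le j}M$ to
$\tau_{\le j-1}M$. So a composition of $n+1$ such endomorphisms of $M$ is
zero. This finishes the proof of Proposition~(1.4).

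\bs\bs
\centerline{\bf 2. Hodge theory of the Koszul complex}
\bs\nin
In this section we treat the untwisted complex $K(\al,\OO)$, which will be
used on a covering of $\Y$.
\ms\nin
{\bf 2.1.~The associated variation of Hodge structure.}
Let $q:\W\to B$ be a smooth projective morphism of relative dimension
$n+1$. Let $\al$ be the pull-back of $\al_C$ by a morphism $\W\to C$.
No assumption is made here on the critical values. Set
$$\HH:=R^{n+1}q_*K(\al,\OO_{\W}).$$
The filtration by the degree of forms gives a filtration $F$ on $\HH$ and
a spectral sequence with
$$E_1^{i,j}=R^jq_*\Om^i_{\W/B},\q d_1=\al\wedge.
\leqno(2.1.1)$$
The class of $\al$ is a flat section of $R^1q_*\C$ of type $(1,0)$. So the
cup product with it is a morphism of polarizable complex variations of
Hodge structure, up to a shift of the Hodge type. Its kernel and image
are direct summands. Thus
$$H:=\Ker\bl(\al:R^{n+1}q_*\C\to R^{n+2}q_*\C\br)\big/\al\cup R^nq_*\C$$
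is a polarized complex variation of Hodge structure, and is a direct
summand of $R^{n+1}q_*\C$. Its Hodge bundles are
$E^i:=E_2^{i,n+1-i}$. The same holds in every degree, and all the
$E_2$-terms are locally free.
\sk
On each fiber the spectral sequence degenerates at $E_2$ by Green and
Lazarsfeld [GL, \S3]. Hence so does (2.1.1), and $\Gr^i_F\HH=E^i$.
The operator $\theta_{\xi}$ maps $F^i$ to $F^{i-1}$. On the graded pieces
it is the cup product with the Kodaira-Spencer class, i.e.\ the Higgs
field of $H$, up to a sign.
\ms\nin
{\bf 2.2.~Extension over a degeneration.}
Assume that $q:\W\to\Ga$ is semistable at $o$, with a morphism $\W\to C$.
Let $\Eb{}^i$ be the graded pieces of the Hodge filtration on the canonical
extension of $H$. By Steenbrink [St], the sheaves
$R^jq_*\Om^i_{\W/\Ga}(\log)$ are locally free, and are the graded pieces
of the canonical extension of $R^{i+j}q_*\C$. The canonical extension and
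its Hodge filtration are compatible with direct sums. So the $E_2$-terms
of the logarithmic version of (2.1.1) are locally free, and are the
$\Eb{}^i$ in total degree $n+1$. The higher differentials vanish outside
$o$, hence everywhere. Therefore
$$\overline{\HH}:=R^{n+1}q_*K_{\log}(\al,\OO_{\W})$$
is filtered by subbundles with graded pieces $\Eb{}^i$.
In particular, let $w$ be a section of $\overline{\HH}$ which lies in
$F^i$ outside $o$, and let $\wb$ be its class in $E^i$. Then
$$\hbox{$\wb$ extends to a section of $\Eb{}^i$, and}\q
\ord_o\,\wb\ge\ord_o\,w.
\leqno(2.2.1)$$
\ms\nin
{\bf 2.3.~Proposition.} {\it With the notation of $(2.1)$, let $\Bb$ be a
smooth projective compactification of $B$ such that
$\De:=\Bb\setminus B$ is a divisor with simple normal crossings and $H$ has
unipotent local monodromies. Let $G$ be a big effective $\Q$-divisor
supported on $\De$. Let $\wb$ be a nonzero section of $\Eb{}^i$ whose order
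along each component of $\De$ is at least the coefficient of $G$. Then
$\xi\mapsto\theta_{\xi}\wb(b)$ is injective on $T_bB$ for general $b$.}
\ms\nin
{\it Proof.} Since $G$ is big, we can write $G\sim_{\Q}G'+D$ with $G'$
ample and $D$ an effective $\Q$-divisor whose support contains $\De$.
Let $\kappa$ be a K\"ahler form in the class of $G'$, and choose $\psi$
with
$$\tfrac{i}{2\pi}\dd\bar\dd\psi=\kappa+[D]-[G].$$
Locally $\psi=\log|d|^2-\log|g|^2$ plus a smooth function, where $d$, $g$
are (multivalued) equations of $D$, $G$. On
$\Bb\setminus{\rm Supp}\,D$ set
$$\phi:=\log\|\wb\|^2+\psi,$$
using the Hodge metric. Local sections of $\Eb{}^i$ have at most logarithmic
growth along $\De$, see [Sm], [CKS]. So $\|\wb\|^2/|g|^2$ has at most
logarithmic growth, and $\phi$ tends to $-\infty$ along ${\rm Supp}\,D$.
Hence $\phi$ attains its maximum at a point $b_0\in B$ outside
${\rm Supp}\,D$, and $\wb(b_0)\ne 0$.
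\sk
Let $0\ne\xi\in T_{b_0}B$. By the curvature formula of Griffiths [Gr],
$$\dd_{\xi}\dd_{\bar\xi}\log\|\wb\|^2\ge
\bl(\|\theta_{\xi}^*\wb\|^2-\|\theta_{\xi}\wb\|^2\br)\big/\|\wb\|^2.$$
If $\theta_{\xi}\wb(b_0)=0$, the right-hand side is nonnegative. Since
$\dd_{\xi}\dd_{\bar\xi}\psi>0$, we get
$\dd_{\xi}\dd_{\bar\xi}\phi>0$, which is impossible at a maximum.
So the map is injective at $b_0$, and hence on a dense Zariski-open
subset. This finishes the proof of Proposition~(2.3).

\bs\bs
\centerline{\bf 3. Proof of Theorem 2}
\bs\nin
In this section we map the section $f^ke$ of (1.2) to the Hodge bundles of
a cyclic covering, and apply Proposition~(2.3).
\ms\nin
{\bf 3.1.~Reductions.} We may assume $\dim B>0$. We may also shrink $B$,
or replace it by an \'etale covering of a dense open subset.
\sk
Take a finite covering $C'\to C$ of genus $\ge 2$ which is \'etale over
$0$, and a point of $C'$ above $0$. Replace $S$ by its inverse image, and
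$\Y$ by a resolution of $\Y\times_CC'$ which is an isomorphism over the
smooth locus. This preserves (H1--3), $A_b$ and $\rho_b$. So we may assume
that $C$ has genus $g\ge 2$. Then there is a form $\al_C$ as in (1.2).
\sk
Let $J$ be the Jacobian ideal of $f$ relative to $B$, near $f^{-1}(0)$.
Only finitely many of the sheaves $f^k(\OO_{\Y}/J)$ are nonzero. After
shrinking $B$, their formation commutes with the restriction to the $Y_b$,
and all the irreducible components of their supports dominate $B$.
Fix $k$ as in the theorem, and let $\Sigma$ be an irreducible component of
the support of $f^k(\OO_{\Y}/J)$. Then
$$f_b^k\notin(\dd f_b)\,\,\,\hbox{in}\,\,\,\OO_{Y_b,x}\q
\hbox{for any}\,\,\,x\in\Sigma\cap Y_b.
\leqno(3.1.1)$$
\ms\nin
{\bf 3.2.~Lemma.} {\it For general $b$ and sufficiently divisible $m$, the
linear system $|mK_{Y_b}|$ has no base point on $X_b$. Moreover, the
geometric generic fiber of $p$ has a good minimal model, and $p$ has
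maximal variation.}
\ms\nin
{\it Proof.} The vector bundle $(f_b)_*\om_{Y_b/C}^m$ is nef by [Vi1], and
$\deg\om_C^m\ge 2g$ for $m\ge 2$. So $(f_b)_*\om_{Y_b}^m$ is globally
generated. Together with (H2), this gives the first assertion.
\sk
By (H2) and [HX, Theorem~1.1], $Y_b$ has a good minimal model over $C$.
Its canonical divisor is relatively semiample, and the direct images of
its sufficiently divisible multiples are the globally generated sheaves
above. So it is semiample. The same argument applies to the geometric
generic fiber of $p$.
\sk
Assume that the variation of $p$ is not maximal. Then through a very
general point of $B$ there is a curve along which almost all the $Y_b$ are
birational to one variety $Y$. Each such $b$ gives a dominant rational map
from $Y$ to $C$. By the theorem of de Franchis and Severi there are only
finitely many of these maps. So uncountably many very general $b$ give the
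same map, and the corresponding $f_b$ are birational over $C$.
This contradicts (H3), and the lemma follows.
\ms\nin
{\bf 3.3.~A pluricanonical section.}
We use the following two results.
\sk\nin
(a) (Abramovich and Karu [AK, Theorem~0.3 and \S6]) After an alteration of
the base, $p$ has a weakly semistable birational model
$\pb:\Yb\to\Bb$, with $\Bb$ smooth projective. The morphism $\pb$ is flat,
and $\Yb$ has canonical Gorenstein singularities. Weak semistability is
preserved by a base change to a smooth variety on which the boundary pulls
back to a divisor with normal crossings. The sheaf $\om_{\Yb/\Bb}$ commutes
with such a base change.
\sk\nin
(b) (Kawamata [Ka, Theorem~1.1], Viehweg [Vi2, Theorem~3.5]) If the
geometric generic fiber has a good minimal model and the variation is
maximal, then $\pb_*\om^m_{\Yb/\Bb}$ is big for $m$ sufficiently large and
divisible. That is, for an ample divisor $G$ on $\Bb$ there is $a>0$ such
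that $({\rm Sym}^a\,\pb_*\om^m_{\Yb/\Bb})^{**}(-G)$ is generated by its
global sections at the generic point.
\sk
Take $G$ ample and effective. By Lemma~(3.2), we can apply (b) with an $m$
for which $|mK_{Y_b}|$ has no base point on $X_b$. The sheaf
$\pb_*\om^{am}_{\Yb/\Bb}$ is reflexive, since $\pb$ is flat and $\Yb$ is
normal. Multiplying sections, and writing $m$ for $am$, we get
$$s\in H^0\bl(\Yb,\om^m_{\Yb/\Bb}\otimes\pb^*\OO(-G)\br).
\leqno(3.3.1)$$
After shrinking $B$, we may view $s$ as a section of $\om^m_{\Y/B}$, by the
birational invariance of pluricanonical forms. By the generic generation
in (b), we can choose $s$ so that it does not vanish identically on
$\Sigma$.
\ms\nin
{\bf 3.4.~The covering.}
Take the cyclic covering of $\Y$ defined by an $m$-th root of $s$. Let $\W$
be a resolution of one of its irreducible components, such that
$\pi:\W\to\Y$ is finite \'etale over $\{s\ne 0\}$. There is a section
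$\tau$ of $\pi^*\om_{\Y/B}$ with $\tau^m=\pi^*s$. Shrink $B$ so that
$q:=p\circ\pi$ is smooth and $B$ is disjoint from $G$.
\sk
By resolution of singularities and Kawamata's covering trick, we can alter
$\Bb$ once more so that $\De=\Bb\setminus B$ is a divisor with simple normal
crossings and the $R^jq_*\C$ have unipotent local monodromies. We pull back
$\Yb$, $\W$, $s$ and $G$. Then $\pb$ is still weakly semistable, (3.3.1)
still holds, and $G$ is a big effective divisor supported on $\De$.
\sk
Apply (1.1.2) to $\tau:\pi^*\om_{\Y/B}^{-1}\to\OO_{\W}$. With the notation
of (2.1), we get a morphism commuting with the $\theta_{\xi}$
$$\Phi:R^{n+1}p_*K(\al,\om_{\Y/B}^{-1})\to\HH.$$
Set $w:=\Phi(f^ke)$. Then
$$\theta_{\xi}w(b)=\Phi\bl(f_b^k\rho_b(\xi)\br).
\leqno(3.4.1)$$
We show that $w\ne 0$. For general $b$, take $x\in\Sigma\cap Y_b$ with
$s(x)\ne 0$, and a point $x'\in W_b:=q^{-1}(b)$ above $x$. There is an edge
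morphism
$$\Hb^{n+1}\bl(W_b,(\Om^{\ssb}_{W_b},\al\wedge)\br)\to
\Om^{n+1}_{W_b,x'}\big/\al\wedge\Om^n_{W_b,x'}.$$
Since $\pi$ is \'etale at $x'$ and $\tau(x')\ne 0$, the target is identified
with $\OO_{Y_b,x}/(\dd f_b)$, and $w(b)$ is sent to $f_b^k$.
This is nonzero by (3.1.1).
\sk
Let $i$ be the largest integer with $w\in F^i\HH$, and let $\wb\ne 0$ be the
class of $w$ in $E^i$. It is a rational section of $\Eb{}^i$ on $\Bb$.
\ms\nin
{\bf 3.5.~Lemma.} {\it The order of $\wb$ along each component of $\De$ is
at least the coefficient of $G/m$.}
\ms\nin
{\it Proof.} The order can be computed on a general complete intersection
curve $\Ga\subset\Bb$, at a point $o$ where it meets the given component
transversally. The local monodromy is unipotent, so $\Eb{}^i$ commutes with
finite base changes of $\Ga$. Hence we may verify the inequality after such
a base change, with $G$ replaced by its pull-back.
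\sk
By the semistable reduction theorem [KKMS], there is a finite covering
$\Ga_1\to\Ga$ over which the pull-back of $\Y$ extends to a semistable
family $\Y_1\to\Ga_1$, on which $f$ is a morphism. Fix a point $o_1$ above
$o$, and let $G_1$ be the pull-back of $G$. By (3.3)(a), the variety
$\Yb\times_{\Bb}\Ga_1$ has canonical singularities, and it is birational to
$\Y_1$ over $\Ga_1$. So (3.3.1) shows that $s$ extends to a section of
$\om^m_{\Y_1/\Ga_1}$ which vanishes along the fiber over $o_1$ to order at
least $\ord_{o_1}G_1$. By (H1) and Lemma~(1.3), $f^ke$ extends to a section
of the $(n+1)$-th direct image of
$K_{\log}(\al,\om_{\Y_1/\Ga_1}^{-1})$.
\sk
Applying [KKMS] again, we get a finite covering $\Ga_2\to\Ga_1$, a
semistable model $\W_2\to\Ga_2$ of the pull-back of $\W$, and a morphism
$\pi_2:\W_2\to\Y_1$ extending $\pi$. Let $o_2$ be a point above $o_1$, with
local coordinate $u$, and let $G_2$ be the pull-back of $G_1$. Since
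$\tau^m=\pi_2^*s$, the section $\tau$ extends to a section of
$\pi_2^*\om_{\Y_1/\Ga_1}$. The fiber over $o_2$ is reduced, so this section
is divisible by $u^l$ for an integer $l\ge\ord_{o_2}G_2/m$.
\sk
Relative logarithmic forms pull back to relative logarithmic forms. So
$u^{-l}\tau$ defines a morphism of complexes
$$K_{\log}(\al,\om_{\Y_1/\Ga_1}^{-1})\to
(\pi_2)_*K_{\log}(\al,\OO_{\W_2}).$$
It sends $f^ke$ to a section of $\overline{\HH}$ extending $u^{-l}w$.
By (2.2.1), we get $\ord_{o_2}\wb\ge l$.
This finishes the proof of Lemma~(3.5).
\ms\nin
{\bf 3.6.~End of the proof.}
By Lemma~(3.5), the section $\wb$ is regular on $\Bb$, and
Proposition~(2.3) applies with the big divisor $G/m$. So
$\xi\mapsto\theta_{\xi}\wb(b)$ is injective for general $b$.
Assume $f_b^k\rho_b(\xi)=0$. Then $\theta_{\xi}w(b)=0$ by (3.4.1).
Its class in $\Gr_F^{i-1}$ is $\pm\theta_{\xi}\wb(b)$, and hence $\xi=0$.
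The last assertion of the theorem is the case $k=0$.
This completes the proof of Theorem~2.

\bs\bs
\centerline{\bf 4. Rigidity and finiteness}
\bs\nin
In this section we deduce Theorems~3, 1 and 4 from Theorem~2.
\ms\nin
{\bf 4.1.~Proof of Theorem~3.}
Near a general point of $B$, the singular points of $X_b$ are given by
disjoint holomorphic sections $x_j(b)$, and their Milnor numbers $\mu_j$
are constant. Write $A_b=\bigoplus_jA_j$, where $A_j$ is the Milnor algebra
at $x_j(b)$, with maximal ideal ${\mathfrak m}_j$. Let $\rho_j$ be the
corresponding component of $\rho_b$. Differentiating $f(x_j(b))=0$, we see
that $\rho_j$ takes its values in ${\mathfrak m}_j$.
\sk
Let $k+1$ be the maximal size of the Jordan blocks of $f_b$ on $A_b$. Then
$\nu=\dim f_b^kA_b$. Each $A_j$-module $f_b^kA_j$ is cyclic. If it is
nonzero, $f_b^k{\mathfrak m}_j$ has codimension one in it. So
$\bigoplus_jf_b^k{\mathfrak m}_j$ has dimension $\nu-r$, and the first
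inequality follows from Theorem~2.
\sk
The family of germs $(f_b,x_j(b))$ is induced from the miniversal unfolding
by a map from a neighborhood of $b$ to $\C^{\mu_j}$, whose differential at
$b$ is $\pm\rho_j$. Its image lies in the $\mu$-constant stratum with
critical value $0$. By Gabrielov [Ga], the dimension of this stratum is the
modality. Hence ${\rm rank}\,\rho_j\le{\rm mod}\,(f_b,x_j(b))$. The second
inequality follows from Theorem~2 with $k=0$. Simple singularities are
those of modality $0$. This finishes the proof of Theorem~3.
\ms\nin
{\bf 4.2.~Remark.} In the last assertion of Theorem~3, it is enough to know
one member of the family. Assume that $p$ is smooth along $X_{b_0}$, and
that $X_{b_0}$ is singular with only simple singularities. Isolated critical
points cannot disappear under deformation, and their critical values remain
equal to $0$ by (H1). Moreover, simple singularities deform only to simple
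ones. So the same conditions hold for $b$ near $b_0$, and $B$ is a point.
\ms\nin
{\bf 4.3.~Proof of Theorem~1.}
Since $S$ is finite, we may fix $0\in S$. Set $C^{\circ}:=C\setminus S$, and
let $M_h$ be the coarse moduli space of canonically polarized manifolds with
Hilbert polynomial $h$. We first show that the families in question give
only finitely many moduli maps $C^{\circ}\to M_h$.
\sk
We use the boundedness theorem in the form established in [KL]: there is a
scheme $P$ of finite type and a smooth family $\V\to P\times C^{\circ}$ such
that every family over $C^{\circ}$ with Hilbert polynomial $h$ is isomorphic
to some $V_b:=\V|_{\{b\}\times C^{\circ}}$.
Assume there are infinitely many moduli maps, and choose a point of $P$ for
each of them. Replace $P$ by a smooth open subset of an irreducible
component of positive dimension of the closure of these points. Then the
chosen points are dense in $P$, and the moduli map of $V_b$ is not
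independent of $b$.
\sk
Let $\Y^c\to P\times C$ be the relative canonical model of a smooth
projective extension of $\V$, see [BCHM]. It coincides with $\V$ over
$P\times C^{\circ}$. After shrinking $P$, each $Y^c_b$ has canonical
singularities and its canonical divisor is ample over $C$. So $Y_b^c$ is the
relative canonical model of $V_b$. For a chosen point $b$, it therefore
coincides near $0$ with the extension in the statement of the theorem.
\sk
Consider the condition that $Y^c_b$ is smooth along the fiber over $0$, and
that this fiber is singular with only simple singularities. It is
constructible in $b$ and holds on a dense set. So it holds on a dense open
subset of $P$. Take a smooth connected curve $B$ in this open subset along
which the moduli map of $V_b$ is not constant. Let $\Y$ be a resolution of
$\Y^c|_{B\times C}$ which is an isomorphism over the smooth locus.
Then (H1) and (H2) hold. Birational canonically polarized manifolds are
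isomorphic, and only finitely many points of $B$ have a given moduli map.
So (H3) holds as well. This contradicts Theorem~3.
\sk
It remains to see that only finitely many families $V'$ have the same moduli
map as a given family $V$. Let $C'\subset C^{\circ}$ be a dense open subset
over which the automorphism group scheme of $V$ is finite \'etale. The scheme
${\rm Isom}(V,V')$ is finite and unramified over $C^{\circ}$, and its fibers
over $C'$ have constant cardinality. So it is a torsor under this group
scheme over $C'$. There are finitely many such torsors, since $\pi_1(C')$ is
finitely generated. The torsor determines $V'$ over $C'$, and hence over
$C^{\circ}$ because the Isom schemes are proper.
This completes the proof of Theorem~1.
\ms\nin
{\bf 4.4.~Proof of Theorem~4.}
By Theorem~2 with $k=n$, the map $\xi\mapsto f_b^n\rho_b(\xi)$ is injective
for general $b$. It is zero by Proposition~(1.4). So $\dim B=0$.
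The condition that $f_b^n\notin(\dd f_b)$ at some point of the fiber is
constructible in $b$. Hence the argument in (4.3) applies without change,
and gives the second assertion.

\bs\bs
\centerline{\bf 5. Examples}
\bs\nin
In this section we show that the hypotheses of the theorems cannot be
omitted.
\ms\nin
{\bf 5.1.~Example.} Non-rigid families of the following type appear in
[VZ2]. Let $n\ge 2$ and $d\ge n+2$. For a form $G$ of degree $d$ in
$y_1,\dots,y_n$ with an isolated critical point, consider the hypersurfaces
$$x_0^d-d\,x_0x_1^{d-1}+c\,x_1^d+G(y)=0\q\hbox{in}\,\,\,\PP^{n+1}
\q(c\in\C).$$
They are singular exactly when $c=(d-1)\zeta$ with $\zeta^{d-1}=1$. These
values do not depend on $G$. For each of them there is one singular point,
the total space is smooth there, and the germ of the function $c$ is
equivalent to $u^2+G(y)$.
\sk
Let $B$ be a smooth locally closed subvariety of the space of forms,
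transversal to the $GL_n$-orbits and of complementary dimension. Its tangent
space is $(\C[y]/(\dd G))_d$, which injects into the degree $d$ part of the
Jacobian ring of each smooth hypersurface above. So (H3) holds, and we get
(H1--2) by compactifying over $C=\PP^1$. The map $\rho_b$ is, up to a sign,
the inclusion of $(\C[y]/(\dd G))_d$ in the Milnor algebra.
\sk
For $d\ge n+3$ the fibers are canonically polarized and $\dim B>0$. So
Theorem~1 does not extend to arbitrary isolated singularities.
For $n=2$ and $d=4$, the singularity is the simple elliptic singularity
$\widetilde E_7$, which has modality $1$, and $\dim B=1$. Thus the second
bound in Theorem~3 is attained, and rigidity can already fail for one
unimodal singularity.
\ms\nin
{\bf 5.2.~Example.} Let $Y'\to C$ be a family of canonically polarized
manifolds with smooth total space, whose fiber over $0$ has one node and
ample canonical sheaf. Let $Z_b$ be an effectively parametrized family of
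canonically polarized manifolds, and set $Y_b:=Y'\times Z_b$. The singular
locus of $X_b$ is $Z_b$. By the K\"unneth formula,
$$A_b=\textstyle\bigoplus_j\,H^j\bl(Z_b,\bigwedge^jT_{Z_b}\br),$$
and $\rho_b$ is the Kodaira-Spencer map of $Z_b$. In this case $\xi f$
vanishes in $\OO/(\dd f)$ at every point. So the hypercohomology in the
definition of $A_b$ is really needed for non-isolated singularities.
\ms\nin
{\bf 5.3.~Example.} Let $\varphi:D\to C$ be a fixed covering with simple
nonempty ramification, where $D$ has genus $\ge 2$. Let $(D_b,x_b)$ be a
family of pointed curves of genus $\ge 2$ with $D_b$ non-isotrivial. Embed
$D$ in $D_b\times D\times C$ by $y\mapsto(x_b,y,\varphi(y))$, and let $Y_b$
be the blow-up along it. Near a ramification point, the center is
$\{u=0,\,z=v^2\}$, and in one chart of the blow-up we get $z=v^2+uw$.
So $f_b:Y_b\to C$ is a Lefschetz fibration of surfaces of general type,
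whose critical values are the branch points of $\varphi$.
Conditions (H1) and (H3) hold, but $f_b$ is not rigid. The fibers are not
minimal, and this shows that (H2) cannot be omitted.

\end{document}
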